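\documentclass[twocolumn,floatfix,prl]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Jm}{J_{\max}}

\begin{document}

\title{Breakdown of Kibble-Zurek scaling in the three-dimensional Ising spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Annealing simulations extract the dynamic exponent $z$ of a spin glass by assuming that the velocity $v$ and the size $L$ enter through the Kibble-Zurek variable $vL^{z+1/\nu}$. Given standard equilibrium scaling at $T_c$, we prove that the excess energy can scale in this way only if $\nu\le2$. This excludes three dimensions, where $\nu\simeq2.56$. The main step is an unconditional inequality for Metropolis dynamics with Gaussian or Gaussian-broadened bimodal couplings: up to a factor $L^{o(1)}$ and a regular term, a temperature ramp meets at least as much friction as a random ramp of all the couplings. To first order in $v$ the excess energy is then at least $vL^{z+1-o(1)}$, whereas Kibble-Zurek scaling gives $vL^{z+0.78}$. The adiabatic velocity is at most $L^{-(z+1/2)+o(1)}$. Static scaling alone already forces the friction per spin to diverge at least as $L^{0.69}$.
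\end{abstract}

\maketitle

The static exponents of the three-dimensional (3D) Ising spin glass are well established. Simulations that control the corrections to scaling \cite{hasenbusch:08,baity:13} give $\nu=2.562(42)$ and $\eta=-0.3900(36)$ for bimodal couplings. For Gaussian couplings, scaling of the correlation length gives the compatible value $\nu=2.44(9)$ \cite{katzgraber:06}.

The dynamics is less settled. Liu, Polkovnikov, Sandvik and Young \cite{liu:15} cooled the system to $T_c$ at a finite velocity and analyzed the order parameter with Kibble-Zurek (KZ) scaling \cite{kibble:76,zurek:85,liu:14}. They found $z=5.85(9)$ for bimodal and $z=6.00(10)$ for Gaussian couplings, and concluded that dynamic scaling is universal. KZ scaling has since been applied to the order parameter and the excess energy of other classical and quantum spin glasses \cite{rubin:17,xu:17,king:23}. Growth of the coherence length at fixed temperature gives larger values, $z=6.86(16)$ \cite{belletti:09} and $6.69(6)$ \cite{baity:18}. The discrepancy is discussed in Ref.~\cite{fernandez:15}.

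The KZ argument assumes that a temperature change $\Delta T$ is felt at scale $L$ only through $\Delta T\,L^{1/\nu}$. Spin glasses, however, are chaotic: small perturbations rearrange their correlations \cite{bray:87,fisher:88}. Nifle and Hilhorst \cite{nifle:92} introduced a chaos exponent $\zeta$ for the critical point. In the Migdal-Kadanoff approximation they found $\zeta>1/\nu$ in 3D, the values being $0.57$ and $0.35$ \cite{neynifle:98}. Chaos under changes of the couplings has been proved on the true lattice \cite{chatterjee:23,chen:24}, and temperature chaos is observed to hamper tempering algorithms \cite{wang:15}. These results do not determine the cost of a temperature ramp, which also depends on whether the rearrangement is carried by slow modes.

Here we prove a lower bound on that cost. It shows that in 3D the KZ exponent $z+1/\nu$ must be replaced by one that is at least $z+1/2$. Table~\ref{tab} lists the consequences. The work is analytical, and we give no new numerical estimate of $z$.

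\begin{table}[b]
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}}|l|c|c|}
\hline\hline
Exponent & Standard scaling & This work\\
\hline
Thermal friction & $z+0.78$ & $\ge z+1$\\
Adiabatic velocity, $\mu$ & $z+0.39$ & $\ge z+1/2$\\
Energy autocorrelation, $za$ & $2.22$ & $\le 2$\\
\hline\hline
\end{tabular*}
\caption{Exponents at $T_c$ in 3D. The middle column contains $z+2/\nu$, $z+1/\nu$ and $3-2/\nu$, with $\nu=2.562$. The last column follows from Theorem 3 under hypotheses (H1)--(H3).}
\label{tab}
\end{table}

\textit{Spin glass models}.---We take a periodic $d$-dimensional hypercubic lattice with even $L$ and $N=L^d$ spins. The Hamiltonian is
\begin{equation}
H=-\sum_eJ_e\sigma_e,\qquad \sigma_e=\sigma_i\sigma_j\ \text{ for }e=\av{ij}.
\end{equation}
The couplings are independent, with an even density $p$. We require that $c\,e^{-CJ^2}\le p(J)\le Ce^{-cJ^2}$ and that $p$ obeys a Poincar\'e inequality, ${\rm Var}\,F\le C[F'^2]$. This covers the Gaussian model, and also the $\pm1$ distribution convolved with a Gaussian of any fixed width.

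Thermal and disorder averages are written $\av{\cdots}$ and $[\cdots]$, and $\delta O=O-\av O$. The overlap of two replicas is $q=N^{-1}\sum_i\sigma_i^{(1)}\sigma_i^{(2)}$. The inverse temperature $0<\beta<\infty$ is fixed. The positive constants $c$ and $C$ may change from line to line, but never depend on $L$ or on the sample.

Time is continuous and measured in sweeps. Spin $i$ flips at a rate $W_i$ that obeys detailed balance and
\begin{equation}
e^{-C(1+\Jm)}\le W_i\le1,\qquad \Jm=\max_e|J_e|.
\label{eq:rates}
\end{equation}
Metropolis and heat-bath rates both qualify. Let $\cL$ be the generator and $\nabla_i\phi$ the change of $\phi$ when spin $i$ flips. The Dirichlet form is $\cE(\phi)=\frac12\sum_i\av{W_i(\nabla_i\phi)^2}$. For an observable $O$ we define
\begin{align}
\Gamma_O(s)&=\int_0^\infty dt\,e^{-st}\av{\delta O(0)\,\delta O(t)}\nonumber\\
&=\max_\phi\frac{\av{\delta O\,\phi}^2}{s\av{\phi^2}+\cE(\phi)}.
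\label{eq:var}
\end{align}
The second line is the variational formula for $\av{\delta O\,(s-\cL)^{-1}\delta O}$. These quantities are the friction coefficients of slow driving \cite{sivak:12}. We need two of them,
\begin{equation}
\Gamma_T=\Gamma_H,\qquad \Gamma_J=\sum_e\Gamma_{\sigma_e}.
\end{equation}
The thermal friction $\Gamma_T$ opposes a temperature ramp. The bond friction $\Gamma_J$ is the mean friction opposing a ramp of all couplings in an independent random direction.

\textit{Annealing scheme}.---Start in equilibrium and raise the inverse temperature at the rate $v=d\beta/dt$ for a time $t_0$. Write the spin distribution as $1+h$ times the instantaneous Gibbs distribution. The master equation becomes
\begin{equation}
\partial_th=\cL h+v\,\delta H\,(1+h).
\end{equation}
To first order in $v$, the final excess energy $\Delta E=\av{\delta H\,h}$ is therefore
\begin{equation}
\Delta E=v\int_0^{t_0}dt\,\av{\delta H(0)\,\delta H(t)}\ge v\,\Gamma_T(1/t_0).
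\label{eq:lag}
\end{equation}
The inequality holds mode by mode, because $(1-e^{-\omega t_0})/\omega\ge1/(\omega+1/t_0)$. For a ramp from a fixed initial temperature, as in Ref.~\cite{liu:15}, the coefficient of $v$ is $\Gamma_T(0)$. This is the largest value of $\Gamma_T(s)$.

\textit{Dynamic scaling}.---For a ramp that ends at $T_c$, KZ scaling states that
\begin{equation}
[\Delta E]=L^{1/\nu}f(vL^{z+1/\nu})+O(Nv),
\end{equation}
with $f$ linear at small argument. Hence it predicts
\begin{equation}
[\Gamma_T(0)]\sim L^{z+2/\nu}+O(N).
\label{eq:KZ}
\end{equation}
We test this prediction with two inequalities that hold at any temperature and use no scaling hypothesis.

\medskip\noindent\textbf{Theorem 1.} \textit{Fix $n_0>0$. For large $L$ and all $s\ge L^{-n_0}$,}
\begin{equation}
[\Gamma_T(s)]+N\ge e^{-C(\ln L)^{2/3}}\,[\Gamma_J(s)].
\label{eq:main}
\end{equation}

Since $\Gamma_T$ contains cross-correlations between all pairs of bonds, and these have either sign, it could in principle be far smaller than $\Gamma_J$. Theorem 1 limits this cancellation on every polynomial time scale.

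To estimate $\Gamma_J$ we use the relaxation of the spin correlations after a small step in one coupling. Define
\begin{align}
R_e^{ij}(s)&=s\int_0^\infty dt\,e^{-st}\av{\delta\sigma_e(0)\,(\sigma_i\sigma_j)(t)},\\
\Phi(s)&=N^{-2}\sum_{e,i,j}R_e^{ij}(s)^2.
\end{align}
The full static response is $\beta R_e^{ij}(\infty)=\partial\av{\sigma_i\sigma_j}/\partial J_e$. The part still missing after an exponentially distributed time of mean $1/s$ is $\beta R_e^{ij}(s)$. With $r_{ij}$ the graph distance, we also define the correlation length
\begin{equation}
\xi=\frac{\sum_{ij}r_{ij}[\av{\sigma_i\sigma_j}^2]}{\sum_{ij}[\av{\sigma_i\sigma_j}^2]}.
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \textit{The static response obeys}
\begin{equation}
[\Phi(\infty)]\ge c\,\xi\,[\av{q^2}],
\label{eq:gauge}
\end{equation}
\textit{and in every sample}
\begin{align}
\Gamma_J(s)&\ge\frac{\Phi(s)}{s\,\av{q^4}^{1/2}},\label{eq:dyn}\\
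\Gamma_J(N^{-2})&\ge\frac{N\,\Phi(\infty)}{9\av{q^2}^{1/2}}.\label{eq:stat}
\end{align}

Equation (\ref{eq:gauge}) is a differential form of the disorder chaos of Refs.~\cite{chatterjee:23,chen:24}, and we claim no novelty for it.

To obtain exponents we assume three properties of the \textit{equilibrium} system at $T_c$:
\begin{itemize}
\item[(H1)] $\xi\ge cL$.
\item[(H2)] $[\av{q^{2n}}]=L^{-n(d-2+\eta)+o(1)}$ for each fixed $n$.
\item[(H3)] $[\Phi(L^{-z})]\ge L^{-o(1)}[\Phi(\infty)]$.
\end{itemize}
Hypothesis (H1) follows from the usual criterion for $T_c$, that the second-moment correlation length is proportional to $L$. Indeed, since $1-\cos y\le|y|$, the spin glass susceptibility at the smallest nonzero wave vector obeys $1-\chi_{\rm SG}(k_{\min})/\chi_{\rm SG}(0)\le2\pi\xi/L$. Hypothesis (H2) is finite-size scaling of the overlap. Hypothesis (H3) gives $z$ its ordinary meaning \cite{hohenberg:77}: the long-distance response is not complete before the time $L^z$. None of the three involves a change of temperature.

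The exponent for chaos under changes of the couplings is
\begin{equation}
\zeta=\liminf_{L\to\infty}\frac{\ln\big([\Phi(\infty)]/[\av{q^2}]\big)}{2\ln L}.
\end{equation}
By Eq.~(\ref{eq:gauge}) and (H1), $\zeta\ge1/2$.

\medskip\noindent\textbf{Theorem 3.} \textit{Under (H1) and (H2),}
\begin{equation}
[\Gamma_T(0)]+N\ge L^{2\zeta+(d+2-\eta)/2-o(1)}.
\label{eq:res1}
\end{equation}
\textit{If (H3) holds as well, then}
\begin{equation}
[\Gamma_T(L^{-z})]+N\ge L^{z+2\zeta-o(1)}\ge L^{z+1-o(1)}.
\label{eq:res2}
\end{equation}
\textit{In that case, for $z>d-1$, the KZ law (\ref{eq:KZ}) requires $\nu\le1/\zeta\le2$.}

\medskip
In 3D, $z\approx6$ and $\nu>2$, so Eq.~(\ref{eq:KZ}) fails. We now give the proofs.

\textit{Thermal versus bond friction}.---To prove Theorem 1 we construct a trial function for Eq.~(\ref{eq:var}). The idea is as follows. After one sublattice is summed out, the problem is analytic in the weight $x=e^{-2\beta J}$ of a strong bond near $x=0$. A change of temperature moves $x$ at a rate proportional to $x\ln x$, which is not analytic there. An orthogonal polynomial isolates this term, so that the other bonds cannot cancel it. Polynomial approximation of $x\ln x$ at logarithmic degree is also used in the theory of entropy estimation \cite{wu:16}.

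Let $K_e=\beta J_e$, and call the sublattices $A$ and $B$. The $2d$ bonds at a site $u\in A$ form its star, and each bond lies in exactly one star. Let $\bar e$ be the end of $e$ in $B$. The $B$ spins have the distribution
\begin{equation}
\pi\propto\prod_{u\in A}\cosh\Big(\sum_{e\ni u}K_e\sigma_{\bar e}\Big).
\end{equation}
For functions of the $B$ spins we introduce the quadratic form
\begin{equation}
Q(\phi)=\sum_{\sigma_B}\pi\Big(s\phi^2+\sum_{i\in B}(\nabla_i\phi)^2\Big),
\end{equation}
which is linear in $\pi$. We regard $Q$ as a symmetric matrix. For vectors indexed by $B$ configurations, put $(Y,Y')=Y^{\rm T}Q^{-1}Y'$, so that
\begin{equation}
\|Y\|^2=(Y,Y)=\max_\phi\frac{(Y\cdot\phi)^2}{Q(\phi)}\le\frac1s\max_{\sigma_B}\Big|\frac Y\pi\Big|^2.
\label{eq:norm}
\end{equation}
Changing $\pi$ pointwise by at most some factor changes $\|Y\|^2$ by at most the same factor.

Define $X_e=\partial\pi/\partial K_e$ and $X=\sum_eK_eX_e$. Then $X_e\cdot\phi=\av{\delta\sigma_e\,\phi}$ and $X\cdot\phi=-\beta\av{\delta H\,\phi}$. Restricting Eq.~(\ref{eq:var}) to functions of the $B$ spins and using $W_i\le1$ gives
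\begin{equation}
\beta^2\,\Gamma_T\ge\|X\|^2.
\label{eq:restrict}
\end{equation}

\textit{Step 1: the restriction loses little.} We show that
\begin{equation}
\Gamma_{\sigma_e}\le e^{C(1+\Jm)}\big(\|X_e\|^2+1\big).
\label{eq:step1}
\end{equation}
Let $\phi$ be a function of all spins and $\bar\phi$ its conditional average given the $B$ spins. Then
\begin{equation}
\av{\delta\sigma_e\,\phi}=X_e\cdot\bar\phi+\av{\sigma_e(\phi-\bar\phi)}.
\label{eq:split}
\end{equation}
Given the $B$ spins, the $A$ spins are independent. The last term is therefore the mean covariance of $\sigma_e$ and $\phi$ with respect to the single spin $u\in A$ on $e$. Its modulus is at most $\av{(\nabla_u\phi)^2}^{1/2}$.

Next take $i\in B$, and let $V$ consist of $i$ and its neighbors. Let $\psi$ be the conditional average of $\phi$ given the spins in $B\cup V$. The law of the averaged spins does not depend on the spins in $V$. Hence, for $j\in V$, $\nabla_j\psi$ is the conditional average of $\nabla_j\phi$.

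Both before and after spin $i$ is flipped, $\bar\phi$ is a weighted average of $\psi$ over configurations of $V$. Thus $|\nabla_i\bar\phi|$ is at most the sum of $|\nabla_j\psi|$ over all $j\in V$ and all configurations of $V$. Given the other $B$ spins, each such configuration has probability at least $e^{-C(1+\Jm)}$. It follows that
\begin{equation}
\av{(\nabla_i\bar\phi)^2}\le e^{C(1+\Jm)}\sum_{j\in V}\av{(\nabla_j\phi)^2}.
\end{equation}
Summing over $i$, and using $\av{\bar\phi^2}\le\av{\phi^2}$ and Eq.~(\ref{eq:rates}), we find
\begin{equation}
Q(\bar\phi)\le e^{C(1+\Jm)}\big(s\av{\phi^2}+\cE(\phi)\big).
\end{equation}
Inserting these bounds and Eq.~(\ref{eq:split}) in Eq.~(\ref{eq:var}) proves Eq.~(\ref{eq:step1}).

\textit{Step 2: strong bonds are representative.} Fix one of the $2d$ lattice directions, and let $e(u)$ be the bond that leaves $u\in A$ in that direction. Put
\begin{equation}
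x_u=e^{-2K_{e(u)}},\qquad D_u=\partial\pi/\partial x_u.
\end{equation}
Let $\theta_u=1$ if the other bonds of the star all have $|K|\le1$, and $\theta_u=0$ otherwise. Let $g_u(x)$ be $\|D_u\|^2$ as a function of $x=x_u$, with all other couplings fixed. We show that
\begin{equation}
[\|X_{e(u)}\|^2]\le C\,[\theta_u\,g_u(0)].
\label{eq:step2}
\end{equation}

A subscript $*$ will refer to the system with the star removed. With $t_b=\tanh K_b$, we have $\pi=\pi_*w/\av w_*$, where
\begin{equation}
w=\frac12\sum_{\sigma_u}\prod_{b\ni u}(1+t_b\sigma_u\sigma_{\bar b}).
\end{equation}
For every value of $t=t_{e(u)}$ in $[-1,1]$,
\begin{equation}
m\le w\le2^{2d-1},\qquad m=\prod_{b\ni u,\ b\ne e(u)}(1-|t_b|).
\end{equation}
Differentiation gives $\partial\pi/\partial t=Y/\av w_*^2$, with
\begin{equation}
Y=\pi_*\big(\av w_*\,\partial_tw-w\,\av{\partial_tw}_*\big).
\end{equation}
Because $w$ is affine in $t$, the vector $Y$ is independent of $t$. So $G=\|Y\|_*^2$ is a nonnegative polynomial of degree at most four in each of the other $t_b$ of the star. Its coefficients depend only on couplings outside the star. The bounds on $w$ give
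\begin{equation}
c\,m\,G\le\|\partial\pi/\partial t\|^2\le C\,m^{-5}G.
\end{equation}

Now $X_{e(u)}=(1-t^2)\,\partial\pi/\partial t$, while $D_u=-2\,\partial\pi/\partial t$ at $x=0$. Hence
\begin{equation}
\|X_{e(u)}\|^2\le Cm^{-5}\max G,\qquad \theta_ug_u(0)\ge c\,\theta_uG,
\end{equation}
where the maximum is over $[-1,1]^{2d-1}$. Both $\max|G|$ and the average of $\theta_u|G|$ over the couplings of the star are norms on a fixed finite-dimensional space of polynomials. They therefore agree within a constant factor. Finally, $[m^{-5}]<\infty$ because $1-|t_b|\ge e^{-2|K_b|}$. This proves Eq.~(\ref{eq:step2}).

\textit{Step 3: analyticity.} Suppose that $\theta_u=1$, and vary $x=x_u$. Up to a spin-independent factor, the weight of the star is $\rho^{-1/2}(1+x\rho)$, where
\begin{equation}
\rho=\exp\Big(-2\sigma_{\overline{e(u)}}\sum_{b\ni u,\ b\ne e(u)}K_b\sigma_{\bar b}\Big)\le e^{4d-2}.
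\end{equation}
With a subscript $0$ for $x=0$, this gives
\begin{equation}
\pi=\pi_0\,\frac{1+x\rho}{1+x\av\rho_0},\qquad D_u=\pi_0\,\frac{\rho-\av\rho_0}{(1+x\av\rho_0)^2}.
\end{equation}
For small real $x$ it follows that
\begin{equation}
g_u(x)=g_u(0)\,\{1+O(x)\},
\label{eq:g}
\end{equation}
uniformly in $s$ and in the other couplings.

For complex $x$ with $|x|\le x_0=e^{2-4d}/5$ we have $|\pi/\pi_0-1|\le1/2$. Since $Q$ is linear in $\pi$, the Cauchy-Schwarz inequality gives $Q=Q_0^{1/2}(1+\Delta)Q_0^{1/2}$, where $\Delta$ has operator norm at most $1/2$. Thus $Q^{-1}$ is analytic in a disk whose radius does not depend on $s$ or $L$.

Let $Y$ be one of the vectors $D_u$, $X_b$ with $b\ne e(u)$, or $\theta_{u'}D_{u'}$ with $u'\ne u$. Each has the form $\pi(\ell-\av\ell)$, where $\ell$ is a logarithmic derivative of the weight of one star. In the disk, $\ell$ is analytic and $|\ell|\le C$, so $|Y|\le C\pi_0$. By Eq.~(\ref{eq:norm}), the bilinear product $(Y,D_u)$ is analytic there and satisfies
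\begin{equation}
|(Y,D_u)|\le C/s\qquad\text{for }|x_u|\le x_0.
\label{eq:analytic}
\end{equation}

\textit{Step 4: the trial function.} Set $k=\lceil\ln L\rceil$ and $\epsilon=k^{-5}$. Put $x(y)=\epsilon(y+\epsilon)$ for $0\le y\le1$. Let $P(y)=(-1)^kP_k(2y-1)$, with $P_k$ the Legendre polynomial. Then $|P|\le1$, and $P$ is orthogonal on $[0,1]$ to all polynomials of degree below $k$.

Let $\tilde p$ be the density of $x_u$. Define $\chi(x)=P(y)/\{\epsilon\,\tilde p(x)\}$ on the range of $x(y)$, and $\chi=0$ elsewhere. The average over $x_u$ is then
\begin{equation}
[\chi F]=\int_0^1dy\,P(y)\,F(x(y)).
\end{equation}
This function has three properties.

(i) We have $[|\chi|]\le1$ and $[\chi^2]\le e^{C(\ln k)^2}$. The second bound holds because $|K|\le5\ln k$ on the support of $\chi$, so that $\tilde p\ge c\,e^{-C(\ln k)^2}$ there.

(ii) If $F$ is analytic with $|F|\le F_0$ on $|x|\le x_0$, its Taylor terms of degree below $k$ drop out. For large $L$ this leaves
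\begin{equation}
|[\chi F]|\le2F_0\,(2\epsilon/x_0)^k=F_0\,O(L^{-\infty}).
\label{eq:kill}
\end{equation}
Here $O(L^{-\infty})$ means smaller than every inverse power of $L$.

(iii) The function $x\ln x$ survives. Differentiating the classical integral
\begin{equation}
\int_0^1dy\,y^\alpha P_k(2y-1)=\frac{\alpha(\alpha-1)\cdots(\alpha-k+1)}{(\alpha+1)\cdots(\alpha+k+1)}
\end{equation}
at $\alpha=1$ gives
\begin{equation}
\int_0^1dy\,P(y)\,y\ln y=\frac1{(k-1)k(k+1)(k+2)}.
\end{equation}
Up to terms linear in $y$, $x\ln x$ equals $\epsilon(y+\epsilon)\ln(y+\epsilon)$. The shift by $\epsilon$ changes the last integral by $O(\epsilon\ln\epsilon^{-1})=o(k^{-4})$. So $[\chi\,x\ln x]=k^{-9}\{1+o(1)\}$. Together with Eq.~(\ref{eq:g}), whose error term contributes only $O(\epsilon^2\ln\epsilon^{-1})\,g_u(0)$, this gives for $\theta_u=1$ and large $L$
\begin{equation}
[\chi\,x\ln x\;g_u(x)]\ge\tfrac12k^{-9}g_u(0).
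\label{eq:signal}
\end{equation}

We now define
\begin{equation}
U=\sum_{u\in A}\theta_u\,\chi(x_u)\,D_u,\qquad S=\sum_{u\in A}[\theta_ug_u(0)].
\end{equation}
Since $K\,\partial/\partial K=x\ln x\;\partial/\partial x$, we can write, for each $u$,
\begin{equation}
X=x_u\ln x_u\;D_u+\sum_{b\ne e(u)}K_bX_b.
\end{equation}
In the term $u$ of $[(X,U)]$ we average over $x_u$ first. The first part of $X$ gives Eq.~(\ref{eq:signal}). The remainder is negligible by Eqs.~(\ref{eq:analytic}) and (\ref{eq:kill}), because there are $O(N^2)$ terms and $1/s\le L^{n_0}$.

The terms with $u\ne u'$ in $[\|U\|^2]$ are negligible for the same reason, using $[|\chi|]\le1$ for the average over $x_{u'}$. The terms with $u=u'$ are bounded by (i) and Eq.~(\ref{eq:g}). Therefore
\begin{align}
[(X,U)]&\ge\tfrac12k^{-9}S-O(L^{-\infty}),\\
[\|U\|^2]&\le e^{C(\ln k)^2}S+O(L^{-\infty}).
\end{align}
We use $\|X\|^2\ge2\lambda(X,U)-\lambda^2\|U\|^2$ with $\lambda=\frac12k^{-9}e^{-C(\ln k)^2}$, and obtain
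\begin{equation}
[\|X\|^2]\ge e^{-C(\ln\ln L)^2}S-O(L^{-\infty}).
\label{eq:step4}
\end{equation}

To finish, average Eqs.~(\ref{eq:step2}) and (\ref{eq:step4}) over the $2d$ directions and use Eq.~(\ref{eq:restrict}). This gives
\begin{equation}
\sum_e[\|X_e\|^2]\le e^{C(\ln\ln L)^2}[\Gamma_T]+O(L^{-\infty}).
\end{equation}
Samples with $\Jm>(\ln L)^{2/3}$ have probability $O(L^{-\infty})$, and in every sample $\Gamma_J\le dN/s$. On the remaining samples we sum Eq.~(\ref{eq:step1}) over the bonds. Equation (\ref{eq:main}) follows, which proves Theorem 1.

\textit{Size of the bond friction}.---We turn to Theorem 2. Fix sites $i$ and $j$. For $0\le r<r_{ij}$, let $E_r$ be the set of bonds that join sites at distances $r$ and $r+1$ from $i$. Reversing their couplings is equivalent to flipping all spins within distance $r$ of $i$, so it reverses $\av{\sigma_i\sigma_j}$. The average of $\av{\sigma_i\sigma_j}$ over these couplings therefore vanishes. The Poincar\'e inequality, which holds with the same constant for product measures, gives
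\begin{equation}
[\av{\sigma_i\sigma_j}^2]\le C\sum_{e\in E_r}[R_e^{ij}(\infty)^2].
\end{equation}
The sets $E_r$ are disjoint. Summing over $r$, $i$ and $j$ yields Eq.~(\ref{eq:gauge}).

For Eq.~(\ref{eq:dyn}), put $\psi=s(s-\cL)^{-1}\delta\sigma_e$. Detailed balance gives $R_e^{ij}(s)=\av{\psi\,\sigma_i\sigma_j}$, and the spectral decomposition gives $\av{\psi^2}\le s\Gamma_{\sigma_e}(s)\le1$. With two replicas, the Cauchy-Schwarz inequality yields
\begin{align}
N^{-2}\sum_{ij}R_e^{ij}(s)^2&=\av{\psi^{(1)}\psi^{(2)}q^2}\nonumber\\
&\le s\,\Gamma_{\sigma_e}(s)\,\av{q^4}^{1/2}.
\end{align}
Summing over $e$ proves Eq.~(\ref{eq:dyn}), and also shows that $\Phi\le dN$.

For Eq.~(\ref{eq:stat}) we use an explicit trial function, in the spirit of Li and Sokal \cite{li:89}. Let $M_{ij}=R_e^{ij}(\infty)$, which is symmetric with zero diagonal, and take $\phi=\sum_{ij}M_{ij}\sigma_i\sigma_j$. Then
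\begin{equation}
\av{\delta\sigma_e\,\phi}={\rm tr}M^2,\qquad\av{\phi^2}\le N^2\,{\rm tr}M^2,
\end{equation}
and $\nabla_i\phi=-4\sigma_i(M\sigma)_i$. The largest eigenvalue of the matrix $\av{\sigma_i\sigma_j}$ is at most its Frobenius norm, $N\av{q^2}^{1/2}$, which is at least one. Hence $\cE(\phi)\le8N\av{q^2}^{1/2}\,{\rm tr}M^2$, and Eq.~(\ref{eq:var}) gives
\begin{equation}
\Gamma_{\sigma_e}(N^{-2})\ge\frac{{\rm tr}M^2}{9N\av{q^2}^{1/2}}.
\end{equation}
Summing over $e$ completes the proof of Theorem 2.

To prove Theorem 3, fix $\gamma>0$ and set $\Lambda=L^\gamma[\av{q^2}]$. By the Markov and Jensen inequalities and (H2),
\begin{equation}
{\rm Prob}\big(\av{q^4}>\Lambda^2\big)\le\frac{[\av{q^{4n}}]}{\Lambda^{2n}}=L^{-2n\gamma+o(1)}
\end{equation}
for every $n$. We have $\Phi\le dN$, and $[\Phi(\infty)]\ge cL/N$ because $\av{q^2}\ge1/N$. These exceptional samples thus make a negligible contribution to $[\Phi(\infty)]$. Under (H3) the same is true of $[\Phi(L^{-z})]$.

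On all other samples, $\av{q^2}\le\av{q^4}^{1/2}\le\Lambda$. Averaging Eqs.~(\ref{eq:stat}) and (\ref{eq:dyn}) over them gives
\begin{align}
[\Gamma_J(N^{-2})]&\ge N[\av{q^2}]^{1/2}L^{2\zeta-\gamma/2-o(1)},\\
[\Gamma_J(L^{-z})]&\ge L^{z+2\zeta-\gamma-o(1)}.
\end{align}
We apply Theorem 1, use $\Gamma_T(0)\ge\Gamma_T(s)$, and let $\gamma\to0$. This proves Eqs.~(\ref{eq:res1}) and (\ref{eq:res2}). If $z>d-1$, the terms of order $N$ are negligible, and comparison with Eq.~(\ref{eq:KZ}) gives $2/\nu\ge2\zeta\ge1$.

\textit{Correction of the scaling form}.---A ramp dissipates entropy at the rate $v\Delta E$. To leading order in $v$, the amount dissipated in one relaxation time is therefore of order $v^2L^z[\Gamma_T(L^{-z})]$. We define the adiabatic velocity $L^{-\mu}$ by setting this amount equal to one. KZ scaling gives $\mu=z+1/\nu$, whereas Eq.~(\ref{eq:res2}) gives
\begin{equation}
\mu\ge z+\zeta\ge z+\tfrac12.
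\label{eq:mu}
\end{equation}
In 3D, velocities between $L^{-(z+1/2)}$ and $L^{-(z+0.39)}$ are adiabatic by the KZ criterion but not by this one. The bound is obtained at $s=L^{-z}$, so it does not rely on rare samples with relaxation times far above $L^z$.

The failure also appears in equilibrium, without any expansion in $v$. Suppose that
\begin{equation}
[\av{\delta H(0)\,\delta H(t)}]\le L^{o(1)}Nt^{-a}\qquad(0<t\le L^z),
\end{equation}
with $a<1$. Since the autocorrelation function is decreasing, $[\Gamma_T(L^{-z})]\le L^{d+z(1-a)+o(1)}$. Equation (\ref{eq:res2}) then requires $za\le d-2\zeta\le d-1$. Standard dynamic scaling ties $a$ to the specific heat and gives $za=d-2/\nu$. In 3D this is $2.22$, which violates the bound.

Equation (\ref{eq:res1}) needs no dynamic hypothesis at all. In 3D it gives
\begin{equation}
[\Gamma_T(0)]/N\ge L^{(1-\eta)/2-o(1)},
\end{equation}
where $(1-\eta)/2\simeq0.695$. The friction per spin thus diverges at $T_c$, although the specific heat exponent is strongly negative.

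\textit{Discussion}.---The data collapse in Ref.~\cite{liu:15} determines one combination of exponents, which was identified with $z+1/\nu$. Its values are $6.39(10)$ for Gaussian and $6.24(9)$ for bimodal couplings. Their agreement remains evidence that the velocity exponent is universal, but $z$ can no longer be obtained by subtracting $1/\nu$.

If those data are asymptotic, and if one velocity scale governs both the dissipation and the order parameter, Eq.~(\ref{eq:mu}) turns the Gaussian estimate into the upper bound $z\le5.89(10)$. This widens the gap with Refs.~\cite{belletti:09,baity:18}, so our result does not explain that discrepancy. We expect the correct scaling variable to be $vL^{z+\max(\zeta,1/\nu)}$, which reduces to the KZ form when critical chaos is weak, as it appears to be in four dimensions \cite{neynifle:98}. Only the inequality (\ref{eq:mu}) is proved here.

Our results have the following limits. Theorems 1 and 2 are unconditional, but Theorem 3 assumes a critical point with ordinary equilibrium scaling, and the input $\nu>2$ is numerical. The bounds concern the energy and its linear response to the ramp, and they do not directly constrain the annealed $[\av{q^2}]$. They are asymptotic, so the violation may be hard to resolve at the sizes simulated so far. Finally, the proof needs reversible updates and a continuous distribution of couplings, so it does not cover sequential sweeps or the unbroadened $\pm1$ model. If that model shares the dynamic exponents of the Gaussian one, as argued in Ref.~\cite{liu:15}, KZ scaling fails for it too.

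\end{document}
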